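\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cl}{\mathsf c}
\newcommand{\hc}{\hat{\mathsf c}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dv}{div}

\title[Attaching faces at arbitrary angles]{Attaching faces of manifolds with corners\\ at arbitrary angles: a sharp criterion}
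\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Attach two Riemannian manifolds with corners along isometric faces. We prove that the resulting metric can be smoothed near the interface, with bounded distortion and within given bounds on scalar curvature, boundary mean curvature and dihedral angles, if and only if the mean curvatures of the two faces have non-negative sum and the contact angles add up to at most $\pi$. Corners of any codimension are allowed, and minimal faces stay minimal. This removes the orthogonality, sign and cylindricity assumptions from a theorem of Carlotto and Li.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1980 Gromov and Lawson \cite{GL80a} showed that positive scalar curvature survives doubling across a strictly mean-convex boundary. The gluing of two different manifolds came into focus through Bartnik's extension problem and Miao's positive mass theorem with corners \cite{Mia02}. If $(M_-,g_-)$ and $(M_+,g_+)$ are attached along isometric \emph{closed} boundary components $F_\pm$, then the inequality
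\begin{equation}\label{eq:H}
H_{g_-,F_-}+H_{g_+,F_+}\geq 0
\end{equation}
allows one to smooth the interface while keeping a strict lower bound on the scalar curvature. Local versions of this fact are due to Brendle--Marques--Neves \cite{BMN11} and B\"ar--Hanke \cite{BH20}; see \cite{Fre26} for other curvature conditions.

When $F_\pm$ are faces of manifolds with corners, the interface runs into the boundary of the glued manifold, whose mean curvature has to be controlled as well. Carlotto and Li \cite[Theorem 5.1]{CL23} proved that positive scalar curvature can then be preserved together with the mean-convexity, or the minimality, of the boundary. They make three assumptions besides \eqref{eq:H}:
\begin{enumerate}[(i)]
\item $F_\pm$ meet the adjacent faces at a right angle;
\item $H_{g_-,F_-}\geq f\geq -H_{g_+,F_+}$ for a function $f$ that does not change sign;
\item $F_\pm$ are cylindrical, that is, they contain no corner of codimension three or more.
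\end{enumerate}
The first is needed for their normal form of the metric, and the second is tied to their interpolation of warping factors \cite[Remarks 2.4 and 5.5]{CL23}.

The aim of this article is to remove all three, and to determine exactly when the smoothing is possible. Let $\theta^\pm$ be the angles between $F_\pm$ and two corresponding adjacent faces. Theorem \ref{thm:Main} says that \eqref{eq:H} and
\begin{equation}\label{eq:Theta}
\theta^-+\theta^+\leq\pi
\end{equation}
are sufficient, with corners of any codimension. The smoothing respects arbitrary, possibly variable, bounds: a strict lower bound for the scalar curvature, lower bounds for the mean curvatures of the remaining faces, and upper bounds for their dihedral angles. A bound that holds with equality on a whole face or edge still does so afterwards. The new metric differs from $g_\pm$ only in a given neighborhood of the interface, and is bi-Lipschitz to $g_\pm$ with a constant independent of that neighborhood. Conversely, such smoothings exist \emph{only if} \eqref{eq:H} and \eqref{eq:Theta} hold. Corollary \ref{cor:Cyl} spells out the case considered in \cite{CL23}.

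The view that \eqref{eq:Theta} expresses mean-convexity in a weak sense goes back to Gromov \cite{Gro14}. Among later results, the closest one we know is the Coxeter gluing theorem of He and Li \cite{HL26}. It allows many chambers and corners of any codimension, but requires a Coxeter-compatible gluing and produces a closed manifold, so that no boundary condition has to be preserved. Neither of the two theorems contains the other. Almaraz and Wang \cite{AW25} proved a positive mass theorem for non-smooth metrics on manifolds with non-compact boundary. In the work on dihedral rigidity \cite{Bre24,Bi26,WX26} all corners are rounded off, with errors that are small in an integral sense. Here the corners crossing the interface must be kept, and the conclusions are pointwise.

The main difficulty is that, where \eqref{eq:Theta} is strict, the glued metric is discontinuous for every choice of collars, so no small perturbation is smooth. Moreover, straightening the faces in the obvious way can increase the angles between them by a definite amount (Remark \ref{rem:Naive}). In Section \ref{sec:Path} we find an interpolation that avoids this by also deforming the metric of the interface. In Section \ref{sec:Corners} we run through it near the corners of codimension at least three, on a logarithmic scale. Such cutoffs are used in \cite{BH20} and, at these strata, in \cite{Bi26,WX26}. We compensate for the curvature errors by an explicit conformal factor, built in Appendix \ref{app:Barrier}. Along corners of codimension two we bend a face, an idea of Gromov (cf.\ \cite{Gro14,GZ21}). Section \ref{sec:Mean} gives a way to lower the mean curvature of one face without changing the other mean curvatures or any angle; this is how minimality is restored.

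The converse is proved in Section \ref{sec:Obstruction} by a local Dirac operator argument, which needs no spin assumption on $M_\pm$. It combines the boundary condition used by Brendle \cite{Bre24} with Callias potentials as in Wang--Xie--Yu \cite{WXY21} and Cecchini--Zeidler \cite{CZ21}. The pieces are assembled in Section \ref{sec:Main}, and Section \ref{sec:Appl} contains two consequences.

\section{Creased metrics}\label{sec:Setup}

Let $n\geq2$, let $M_\pm$ be compact $(n+1)$-manifolds with corners, and let $F_\pm\subset M_\pm$ be a face or a disjoint union of faces. We identify both $F_-$ and $F_+$ with a manifold with corners $X$, with faces $X_1,\dots,X_m$. We follow the usual convention that faces are embedded; this is only used for $F_\pm$ and the $X_i$. Any choice of collars makes $M=M_-\cup_X M_+$ a manifold with corners containing $X\times[-1,1]$, where the last coordinate $t$ satisfies $\pm t\geq0$ on $M_\pm$. Nothing will be changed outside this set, so we write $M=X\times[-1,1]$ and disregard the two ends.

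We call $Y_0=X\times\{0\}$ and $Y_i=X_i\times[-1,1]$, $1\leq i\leq m$, the \emph{walls}, and we let $S$ be the set of points lying on at least three walls. Put $x_0=|t|$, and for $i\geq1$ fix a defining function $x_i\geq0$ of $X_i$ in $X$. Patching coordinate fields by a partition of unity, we get vector fields $V_1,\dots,V_m$ on $X$ such that $dx_i\neq0$ on the support of $V_i$ and
\begin{equation}\label{eq:V}
dx_j(V_i)=\delta_{ij}\quad\text{near }X_j .
\end{equation}
We extend $x_i$ and $V_i$ to $M$ independently of $t$.

\begin{definition}
A \emph{creased function} is a continuous function on $M$ that is smooth on $M_-$ and on $M_+$. A \emph{creased metric} is a pair $g=(g_-,g_+)$ of smooth metrics on $M_\pm$ that induce the same metric on $X$.
\end{definition}

Mean curvatures refer to the outward unit normal, and the unit sphere in $\R^3$ has mean curvature $2$. For a creased metric we write $R$ for the scalar curvature and, for $i,j\geq1$, $H_i$ for the mean curvature of $Y_i$, $B_i$ for the outward normal derivative on $Y_i$, and $\angle_{ij}$ for the dihedral angle along $Y_i\cap Y_j$. Thus
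\[
-\cos\angle_{ij}=\frac{\langle dx_i,dx_j\rangle}{|dx_i||dx_j|}.
\]
At points of $X$ these quantities have two values, and inequalities are meant for both. We let $H_0=H_{g_-,F_-}+H_{g_+,F_+}$, and $B_0$ is the sum of the two outward normal derivatives on $X$. Finally, $\theta_i^\pm$ is the angle of $M_\pm$ between $X$ and $Y_i$, and $\Theta_i=\theta_i^-+\theta_i^+$.

Let $h$ be the metric induced on $X$, and let $N^\pm$ be the $g_\pm$-unit normals of $X$ with $dt(N^\pm)>0$. Along $X$ we have $g_\pm^{-1}=h^{-1}+N^\pm\otimes N^\pm$, so $\cot\theta_i^\pm=\mp dx_i(N^\pm)/|dx_i|_h$. Hence, on $X_i$,
\begin{equation}\label{eq:ThetaN}
\Theta_i\leq\pi\iff dx_i(N^+)\leq dx_i(N^-),
\end{equation}
and the equality cases correspond. We shall use the following standard formulae.

\begin{lemma}\label{lem:Formulae}
Let $k$ be a symmetric $2$-tensor and $\xi\neq0$ a covector.
\begin{enumerate}[(1)]
\item In coordinates, $R$ equals $(g^{ac}g^{bd}-g^{ab}g^{cd})\partial_a\partial_bg_{cd}$ plus a quadratic expression in $\partial g$. Adding $\xi_a\xi_bk_{cd}$ to $\partial_a\partial_bg_{cd}$ changes it by $-|\xi|^2\tr_{\ker\xi}k$.
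\item The mean curvature of the boundary of $\{x\geq0\}$ is affine in $\partial g$. Replacing $g$ by $g+xk$ changes it by $-\frac12|dx|\tr_{\ker dx}k$.
\item For a creased function $\phi$ and $0\leq i\leq m$,
\[
R(e^{2\phi}g)=e^{-2\phi}\big(R-2n\Delta\phi-n(n-1)|\nabla\phi|^2\big),\qquad
H_i(e^{2\phi}g)=e^{-\phi}(H_i+nB_i\phi).
\]
\end{enumerate}
\end{lemma}

Throughout we fix a continuous function $\sigma$ on $M$, smooth functions $\beta_i$ on $Y_i$, and smooth functions $\alpha_{ij}=\alpha_{ji}:Y_i\cap Y_j\to(0,\pi]$, for distinct $i,j\geq1$. We put $\beta_0=0$, and let $A_{ij}=A_{ji}$ be a smooth extension of $-\cos\alpha_{ij}$ to $M$. A creased metric is \emph{$\delta$-strict} if $R>\sigma$ and $H_i>\beta_i$, for all $0\leq i\leq m$, on $\{|t|\leq\delta\}$. The \emph{angle conditions} are
\begin{equation}\label{eq:A}
\Theta_i\leq\pi\ \text{ on }X_i,\qquad \angle_{ij}\leq\alpha_{ij}\ \text{ on }Y_i\cap Y_j .
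\end{equation}

Derivatives $\partial^j$ and their norms are taken on $M_\pm$ separately, with respect to a fixed smooth metric $g_*$. The positive constants $c,C$ depend only on the metrics to be glued and on the choices above. In particular they do not depend on the width $\delta$. A metric is \emph{controlled} if $C^{-1}g_*\leq g\leq Cg_*$. Each construction has its own small parameter $\e$. Constants $D$, and the symbols $O(\cdot)$ and $o(1)$ as $\e\to0$, may depend on everything except $\e$. We often use
\[
\chi_\e(x)=\e(1-e^{-x/\e}),\quad x\geq0,
\]
which satisfies $\chi_\e(0)=0$, $\chi_\e'(0)=1$, $0\leq\chi_\e\leq\e$, $0<\chi'_\e\leq1$ and $\chi_\e''=-\chi_\e'/\e$.

\begin{lemma}\label{lem:Strict}
Let $g$ be a creased metric with $R>\sigma$ and $H_i\geq\beta_i$ for $0\leq i\leq m$, and let $0<\delta<1/2$. Arbitrarily $C^2$-close to $g$ there is a conformal creased metric that satisfies the same inequalities, is $\delta$-strict, and equals $g$ for $|t|\geq2\delta$.
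\end{lemma}

\begin{proof}
Take $u$ from Lemma \ref{lem:Barrier} with $k=1$. Then $0<\e u\leq D\sqrt\e$, and $B_i(\e u)\to\infty$ uniformly on every wall. So for small $\e$ the function $f=\delta^2-t^2+\e u$ is positive for $|t|\leq\delta$, negative for $|t|\geq2\delta$, and has $B_if>0$ for all $i$. Let $\psi=e^{Kf-1/f}$ where $f>0$, and $\psi=0$ elsewhere. For large $K$ we have $nB_i\psi\geq(1+|\beta_i|)\psi$. For small $\tau>0$ the metric $e^{2\tau\psi}g$ has $R>\sigma$ and
\[
e^{\tau\psi}\big(H_i(e^{2\tau\psi}g)-\beta_i\big)\geq\tau(1+|\beta_i|)\psi-\beta_i(e^{\tau\psi}-1)\geq\tfrac12\tau\psi .\qedhere
\]
\end{proof}

\section{Interpolating within the dihedral angle bounds}\label{sec:Path}

In this section we ignore curvature. Let $g$ be a creased metric satisfying \eqref{eq:A}. For a quantity with two values $f^\pm$ along $X$, and $\lambda\in[0,1]$, write $f^\lambda=(1-\lambda)f^-+\lambda f^+$ and $[f]=f^+-f^-$. Then
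\begin{equation}\label{eq:Product}
f_1^\lambda f_2^\lambda=(1-\lambda)f_1^-f_2^-+\lambda f_1^+f_2^+-\lambda(1-\lambda)[f_1][f_2].
\end{equation}
Put $\gamma^\pm=g_\pm^{-1}$, $b_i^\pm=dx_i(N^\pm)$ and $w_i^\pm=|dx_i|_{g_\pm}=(|dx_i|_h^2+(b_i^\pm)^2)^{1/2}$. Note that $|[w_i]|\leq|[b_i]|$. Along $X$ we define two families of bilinear forms on $T^*M$:
\begin{align}
P_\lambda&=h^{-1}+\lambda(1-\lambda)\sum_i\big([b_i]^2-[w_i]^2\big)V_i\otimes V_i+N^\lambda\otimes N^\lambda,\label{eq:P}\\
Q_\lambda(\xi,\xi')&=(1-\lambda)\gamma^-(\xi\circ T^-_\lambda,\xi'\circ T^-_\lambda)+\lambda\gamma^+(\xi\circ T^+_\lambda,\xi'\circ T^+_\lambda).\notag
\end{align}
Here $T_\lambda^\pm$ is the automorphism $\exp\big(\sum_i\log(w_i^\lambda/w_i^\pm)\,V_i\otimes dx_i\big)$ of $TM|_X$. Both families are smooth and positive definite, and both go from $\gamma^-$ to $\gamma^+$.

\begin{lemma}\label{lem:Algebra}
The following hold.
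\begin{enumerate}[(1)]
\item $P_\lambda(dx_i,dx_i)=Q_\lambda(dx_i,dx_i)=(w_i^\lambda)^2$ on $X_i$.
\item On $X_i\cap X_j$, $i\ne j$, both $P_\lambda(dx_i,dx_j)$ and $Q_\lambda(dx_i,dx_j)$ are at most $A_{ij}w_i^\lambda w_j^\lambda$. Equality holds for $Q_\lambda$ if $\angle_{ij}(g)\equiv\alpha_{ij}$.
\item If $\lambda\leq1/2$, then $P_\lambda^{-1}$ on the side of $M_-$ and $P_{1-\lambda}^{-1}$ on the side of $M_+$ induce the same metric on $X$ and satisfy $\Theta_i\leq\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:V}, $dx_i\circ T_\lambda^\pm=(w_i^\lambda/w_i^\pm)dx_i$ on $X_i$. This gives the claims on $Q_\lambda$. By \eqref{eq:V} and \eqref{eq:Product}, on $X_i$,
\[
P_\lambda(dx_i,dx_i)=(1-\lambda)(w_i^-)^2+\lambda(w_i^+)^2-\lambda(1-\lambda)[w_i]^2=(w_i^\lambda)^2 .
\]
On $X_i\cap X_j$ the sum in \eqref{eq:P} does not contribute to $P_\lambda(dx_i,dx_j)$. Since $\gamma^\pm(dx_i,dx_j)\leq A_{ij}w_i^\pm w_j^\pm$, two applications of \eqref{eq:Product} give
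\[
P_\lambda(dx_i,dx_j)\leq A_{ij}w_i^\lambda w_j^\lambda+\lambda(1-\lambda)\big(A_{ij}[w_i][w_j]-[b_i][b_j]\big).
\]
By \eqref{eq:ThetaN}, both $[b_i]$ and $[b_j]$ are non-positive. Therefore $[b_i][b_j]\geq|[w_i][w_j]|\geq A_{ij}[w_i][w_j]$, which proves (2).

The metric induced on $X$ by $P_\lambda^{-1}$ is the inverse of the sum of the first two terms in \eqref{eq:P}, which is invariant under $\lambda\mapsto1-\lambda$. Its unit normal is $N^\lambda$. So (3) follows from \eqref{eq:ThetaN} and $b_i^{1-\lambda}-b_i^\lambda=(1-2\lambda)[b_i]\leq0$.
\end{proof}

\begin{remark}\label{rem:Naive}
The sum in \eqref{eq:P} cannot be omitted. Let $dx_1,dx_2$ be nearly equal $h$-unit covectors, and take $b^-=(1,0)$, $b^+=(-1,0)$. The angle $\angle_{12}$ is close to $3\pi/4$ on both sides, but it is close to $\pi$ for $h^{-1}+N^{1/2}\otimes N^{1/2}$.
\end{remark}

\begin{proposition}\label{prop:Path}
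For small $\delta>0$ there is a smooth path $(g_s)_{s\in[0,1]}$ of creased metrics satisfying \eqref{eq:A} such that:
\begin{enumerate}[(1)]
\item $g_0=g$, and $g_s=g$ for $|t|\geq\delta/2$;
\item $g_1$ is smooth on $M$, and $\angle_{ij}(g_1)\equiv\alpha_{ij}$ whenever $\angle_{ij}(g)\equiv\alpha_{ij}$;
\item $g_s$ is controlled and $|\partial_sg_s|+|\partial_s^2g_s|\leq C$.
\end{enumerate}
The constants and the threshold for $\delta$ depend on $g$ only through $C^2$ bounds for $g$ and $g^{-1}$.
\end{proposition}

\begin{proof}
We identify the tangent spaces at $(p,t)$ and $(p,0)$. Choose a smooth, odd, non-decreasing function $\vartheta$ that vanishes for $|t|\leq\delta/4$ and equals $t$ for $|t|\geq\delta/2$. Choose a smooth $\bar\lambda:\R\to[0,1]$ that vanishes for $t\leq-\delta/8$, equals $1$ for $t\geq\delta/8$, and has $\bar\lambda(0)=1/2$. We define inverse metrics $\hat\gamma_s$ and functions $\tau_s(t)$ in three stages, each parametrized by $s\in[0,1]$.
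\begin{itemize}
\item First, $\tau_s=(1-s)t+s\vartheta(t)$ and $\hat\gamma_s(p,t)=\gamma^\pm(p,\tau_s(t))$ on $M_\pm$.
\item Second, $\hat\gamma_s=P_\lambda$, where $\lambda=s\bar\lambda(t)$ on $M_-$ and $\lambda=1-s+s\bar\lambda(t)$ on $M_+$.
\item Third, $\hat\gamma_s=(1-s)P_{\bar\lambda(t)}+sQ_{\bar\lambda(t)}$.
\end{itemize}
In the last two stages $\tau_s=\vartheta$, the formulae are used for $|t|\leq\delta/4$, and nothing changes elsewhere. Concatenate the stages, reparametrizing each to be constant near its ends.

Write $\hat w_i=\hat\gamma_s(dx_i,dx_i)^{1/2}$. By Lemma \ref{lem:Algebra}, each $\hat\gamma_s^{-1}$ is a creased metric with $\Theta_i\leq\pi$, and
\[
\hat\gamma_s(dx_i,dx_j)\leq A_{ij}(p,\tau_s(t))\,\hat w_i\hat w_j\quad\text{at }(p,t)\in Y_i\cap Y_j .
\]
The final one is smooth, and for it equality holds if $\angle_{ij}(g)\equiv\alpha_{ij}$. Now set
\[
g_s^{-1}=\hat\gamma_s+\sum_{i\neq j}\big(A_{ij}(p,t)-A_{ij}(p,\tau_s(t))\big)\hat w_i\hat w_j\,V_i\otimes V_j .
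\]
The correction has size at most $C\delta$, so $g_s$ is positive definite for small $\delta$. It vanishes for $s=0$, for $t=0$ and for $|t|\geq\delta/2$. By \eqref{eq:V} it does not change $|dx_i|$ on $Y_i$, and it turns the previous inequality into $\angle_{ij}\leq\alpha_{ij}$, preserving equality. This proves \eqref{eq:A}, (1) and (2). Item (3) holds because $s$-derivatives involve no derivative of $\vartheta$ or $\bar\lambda$.
\end{proof}

\section{Deformation near the corners}\label{sec:Corners}

Near $S$, the path just constructed can be traversed without losing the curvature inequalities.

\begin{proposition}\label{prop:Codim3}
Let $(g_s)$ be as in Proposition \ref{prop:Path}, and assume that $g_0$ is $\delta$-strict. There is a controlled, $\delta$-strict creased metric that satisfies \eqref{eq:A}, equals $g_0$ for $|t|\geq\delta$, is conformal to $g_0$ for $|t|\geq\delta/2$, and equals $e^{2\phi}g_1$ near $S$ for a creased function $\phi$.
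\end{proposition}

\begin{proof}
We may assume $S\neq\emptyset$. Let $r$ be the regularized distance to $S$ defined in \eqref{eq:r} with $k=3$, and let $L=|\log\e|$. Fix a smooth $\eta:\R\to[0,1]$ equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[3/4,\infty)$. Let $\hat g$ be obtained from $g_s$ by substituting
\[
s=\eta(\log r/\log\e).
\]
This is a controlled creased metric. It satisfies \eqref{eq:A}, since these conditions involve no derivatives. It equals $g_1$ near $S$, and equals $g_0$ where $r\geq\sqrt\e$ or $|t|\geq\delta/2$. For $j=1,2$ we have $|\partial^js|\leq C/(Lr^j)$. Hence, for small $\e$,
\begin{equation}\label{eq:Loss}
|\partial^j\hat g|\leq\frac{C}{Lr^j},\qquad |R(\hat g)|\leq\frac{C}{Lr^2},\qquad|H_i(\hat g)|\leq\frac{C}{Lr}\qquad\text{on }\{r\leq\e^{1/4}\}.
\end{equation}
So Lemma \ref{lem:Barrier} applies to $\hat g$, with $D_0$ independent of $\e$, and gives a function $u$.

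Let $\zeta(t)\in[0,1]$ be a cutoff equal to $1$ for $|t|\leq\delta/2$ and supported in $\{|t|<\delta\}$. With operators taken in $\hat g$,
\begin{align*}
-\Delta(\zeta^3u)&\geq c\zeta^3r^{-5/2}-D(1+\zeta^2r^{-3/2}+\zeta r^{-1/2})\geq\tfrac c2\zeta^3r^{-5/2}-D,\\
B_i(\zeta^3u)&\geq c\zeta^3r^{-3/2}-D(1+\zeta^2r^{-1/2})\geq\tfrac c2\zeta^3r^{-3/2}-D,
\end{align*}
by Young's inequality. For a constant $K$ to be chosen, put
\[
y=\e^{1/4}\zeta^3u,\qquad\phi=\frac KL\log(1+y).
\]
Since $0\leq y\leq C\e^{-1/4}$, we have $0\leq\phi\leq K$ for small $\e$. Moreover
\[
-2n\Delta\phi-n(n-1)|\nabla\phi|^2=\frac{2nK}{L}\,\frac{-\Delta y}{1+y}+\Big(\frac{2nK}L-\frac{n(n-1)K^2}{L^2}\Big)\frac{|\nabla y|^2}{(1+y)^2},
\]
and the last term is non-negative for small $\e$. Thus $g'=e^{2\phi}\hat g$ satisfies, for $0\leq i\leq m$,
\begin{equation}\label{eq:Gain}
\begin{split}
e^{2\phi}R(g')&\geq R(\hat g)+\frac{cK}{Lr^2}\,\frac y{1+y}-o(1),\\
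e^{\phi}H_i(g')&\geq H_i(\hat g)+\frac{cK}{Lr}\,\frac y{1+y}-o(1).
\end{split}
\end{equation}

The lower bound for $u$ gives $c_1>0$ such that $y\geq c_1$ on $\{r\leq\sqrt\e,\ |t|\leq\delta/2\}$. We distinguish two regions.

Where $y\geq c_1$, we have $r\leq C\sqrt\e$. Choose $K$, independently of $\delta$ and $\e$, so that the positive terms in \eqref{eq:Gain} are at least twice the bounds in \eqref{eq:Loss}. Then $R(g')$ and $H_i(g')$ tend to $+\infty$ uniformly in this region.

Where $y<c_1$, we have $\hat g=g_0$ locally and $\phi=o(1)$. So $R(g')\geq R(g_0)-o(1)$ and $H_i(g')\geq H_i(g_0)-o(1)$.

Hence $g'$ is $\delta$-strict for small $\e$. The other claims follow from the construction, because conformal changes preserve angles.
\end{proof}

Away from $S$, angles can be increased at will.

\begin{proposition}\label{prop:Codim2}
Let $g$ be a controlled, $\delta$-strict creased metric. Let $i\geq1$ and $j\geq0$ be distinct, and let $E=Y_i\cap Y_j$. Write $\theta=\angle_{ij}$ if $j\geq1$, and $\theta=\theta_i^+$ if $j=0$. Let $\theta':E\to(0,\pi-c]$ be such that $\theta'-\theta$ is smooth, non-negative and compactly supported in $\{|t|<\delta\}\setminus S$. Then a modification of $g$ on a compact subset of $\{|t|<\delta\}\setminus S$ gives a controlled, $\delta$-strict creased metric in which $\theta$ is replaced by $\theta'$ and all other angles are unchanged.
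\end{proposition}

\begin{proof}
If $j\geq1$, then $E\setminus S$ does not meet $X$. If $j=0$, we work on $M_+$ only. In both cases we are dealing with a smooth metric. Near the support of $\theta'-\theta$, and away from the other walls, use product coordinates $(y,x_i,x_j)$ with $y\in E\setminus S$ and $\partial_{x_i}=V_i$. Extend $g$ smoothly a little beyond $x_i=0$. Put
\[
a_0(y)=\frac{|dx_i|\sin\theta}{|dx_j|}(\cot\theta-\cot\theta')\in[0,C],\qquad z=a\chi_\e(x_j),\qquad a=a_0(y)\zeta(x_j),
\]
where $\zeta:\R\to[0,1]$ has small support and equals $1$ near $0$. We take $g'=\Psi^*g$, with
\[
\Psi(y,x_i,x_j)=(y,\,x_i-\zeta(x_i)z,\,x_j).
\]
Up to $O(\e)$, the differential of $\Psi$ is a shear of size at most $C$. So $g'$ is a controlled metric, and $R(g')=R(g)\circ\Psi=R(g)+O(\e)$. The map $\Psi$ fixes $Y_j$ pointwise, so the induced metric and the mean curvature of $Y_j$ do not change.

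The wall $Y_i$ is mapped to the zero set of $f=x_i+z$. On $E$ we have $df=dx_i+a_0dx_j$, so the new angle is $\theta'$ by the choice of $a_0$. The new mean curvature is $-|df|^{-1}\tr_{\ker df}\nabla^2f$. As $a$ is a non-negative, compactly supported smooth function on the boundaryless manifold $(E\setminus S)\times\R$, we have $|da|\leq D\sqrt a$. Thus
\[
dz=O(a\chi_\e'+\e),\qquad\nabla^2z=-\e^{-1}a\chi_\e'\,dx_j^2+O(\sqrt a\,\chi_\e'+\e).
\]
The restriction of $dx_j$ to $\ker df$ has norm bounded away from zero. Therefore
\[
H_i(g')\geq H_i(g)+\Big(\frac{a}{D\e}-D\sqrt a\Big)\chi_\e'-D\e\geq H_i(g)-O(\e),
\]
and $g'$ is $\delta$-strict for small $\e$.
\end{proof}

\section{Prescribing the mean curvature of one face}\label{sec:Mean}

The next deformation adds multiples of $V_i\otimes V_i$ to the cofactor tensor $(\det g)g^{-1}$. Such a term does not affect the first variation of area of any hypersurface tangent to $V_i$.

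\begin{proposition}\label{prop:Mean}
Let $g$ be a smooth metric on $M$ with $R>\sigma$. Let $l\geq1$, and let $\psi\geq0$ be a smooth function on $Y_l$ that vanishes for $|t|\geq2\delta$. Arbitrarily $C^0$-close to $g$ there is a smooth metric $g'$, equal to $g$ for $|t|\geq2\delta$ and with the same dihedral angles, such that
\[
R(g')>\sigma,\qquad H_l(g')=H_l(g)-\psi,\qquad H_j(g')=H_j(g)\ \text{ for }j\neq l .
\]
\end{proposition}

\begin{proof}
For small $y\in\R^m$ define
\[
\gamma_y=g^{-1}+\sum_iy_iV_i\otimes V_i,\qquad\mu=\Big(\frac{\det\gamma_y}{\det g^{-1}}\Big)^{1/(2n)},\qquad g_y=\mu^2\gamma_y^{-1}.
\]
The volume element of $g_y$ is $\mu$ times that of $g$. The area element of a hyperplane $\ker\xi$ is, up to a factor independent of $y$, equal to $\mu|\xi|_{g_y}=\gamma_y(\xi,\xi)^{1/2}$. Differentiating in $y_i$ gives $|\xi|^2_{g_y}\tr_{\ker\xi}\partial_{y_i}g_y=\mu^{-2}\xi(V_i)^2$.

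Now let the $y_i$ be small functions with bounded differentials, such that $y_i=0$ on $Y_i$. By Lemma \ref{lem:Formulae}(1),
\begin{equation}\label{eq:Ry}
R(g_y)=R(g)-\mu^{-2}\sum_iV_iV_iy_i+O(|y|+|dy|).
\end{equation}
Near $Y_j$ we have $\gamma_y(dx_j,\cdot)=\nabla x_j+y_jV_j$, by \eqref{eq:V}. Hence $g_y$ has the same dihedral angles as $g$. With $w_j=|dx_j|_g$ we also get, on $Y_j$,
\begin{equation}\label{eq:Hy}
\mu H_j(g_y)=-\dv_g\frac{\nabla x_j+y_jV_j}{(w_j^2+y_j)^{1/2}}=H_j(g)-\frac{V_jy_j}{2w_j}.
\end{equation}

Let $q_j$ be a smooth extension to $M$ of $2w_j(H_j(g)-\delta_{jl}\psi)$. Fix a small $\tau>0$ and consider, at each point of $M$, the system
\[
y_j=\delta_{jl}z+\chi_\tau(x_j)\,q_j\,(1-\mu(y)),\qquad 1\leq j\leq m .
\]
For small $|z|$ the right-hand side is a contraction of a small ball in $\R^m$, with Lipschitz constant of order $\tau$. So there is a unique small solution $y$. It is smooth in $z$ and in the point, vanishes for $z=0$, and satisfies $\partial_zy_l\geq1/2$.

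Extend $2w_l\psi$ to a smooth function $a\geq0$ on $M$ that vanishes for $|t|\geq2\delta$ and has $V_la=0$ near $Y_l$. Substitute $z=a\chi_\e(x_l)$, and let $g'=g_y$. Then $g'=g+O(\e)$, and $g'=g$ for $|t|\geq 2\delta$. On $Y_j$ we have $y_j=0$ and $V_jy_j=\delta_{jl}a+q_j(1-\mu)$. So \eqref{eq:Hy} gives exactly $H_j(g')=H_j(g)-\delta_{jl}\psi$.

Outside any fixed neighborhood of $Y_l$, $g'\to g$ in $C^2$. Near $Y_l$ we have $|z|+|dz|\leq D(a\chi'_\e+\e)$, $V_lV_lz=-a\chi_\e'/\e$, and $V_jV_jz=O(\e)$ for $j\neq l$. By \eqref{eq:Ry} and the chain rule,
\[
R(g')\geq R(g)+\Big(\frac1{4\e}-D\Big)a\chi_\e'-D\e ,
\]
which exceeds $\sigma$ for small $\e$.
\end{proof}

\section{An obstruction to smoothing}\label{sec:Obstruction}

We first prove a localized spinorial inequality, by the methods of \cite{Bre24,WXY21,CZ21}. We write $\|d\eta\|$ for the sum of the singular values of $d\eta$.

\begin{lemma}\label{lem:Dirac}
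Let $\Omega\subset\R^{n+1}$ be a compact convex domain with smooth boundary, and let $g$ be a metric on $\Omega$ in which the coordinates satisfy $|\nabla z_a|\leq\Lambda$. Let $\eta:\partial\Omega\to \mathbb S^n$ be smooth and homotopic to the Euclidean Gauss map. Let $\varphi_a:z_a(\Omega)\to[-\infty,\infty]$ be continuous, and smooth where finite. Assume that, for constants $\lambda_a$ and bounded measurable functions $f_a\geq0$,
\[
\varphi_a^2-\Lambda|\varphi_a'|\geq\lambda_a\ \text{ where $\varphi_a$ is finite},\qquad\varphi_a(z_a)\eta_a\geq-f_a\ \text{ on }\partial\Omega,
\]
with $\infty\cdot0=0$. Then there is a non-zero $v\in H^1(\Omega)$, vanishing almost everywhere on the set where some $\varphi_a(z_a)$ is infinite, such that
\begin{equation}\label{eq:Dirac}
\int_\Omega|\nabla v|^2+\Big(\frac R4+\sum_a\lambda_a\Big)v^2+\int_{\partial\Omega}\Big(\frac{H-\|d\eta\|}2-\sum_af_a\Big)v^2\leq0 .
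\end{equation}
\end{lemma}

\begin{proof}
On $\bigwedge^*\R^{n+1}$ consider the anticommuting Clifford actions $\cl_a=e_a\wedge{}-\iota_{e_a}$ and $\hc_a=e_a\wedge{}+\iota_{e_a}$. Let $(E_a)$ be the Gram--Schmidt frame of $g$. Put $\cl(E_a)=\cl_a$ and $\nabla=d+\frac14\sum g(\nabla E_a,E_b)\cl_a\cl_b$. The Dirac operator $\mathcal D$ satisfies $\mathcal D^2=\nabla^*\nabla+R/4$, and the $\hc_a$ are parallel.

For a Lipschitz map $\Phi:\Omega\to\R^{n+1}$, consider $\mathcal D+\hc(\Phi)$, from even to odd forms, with the boundary condition
\[
J\psi=\psi,\qquad J=-\cl(\nu)\hc(\eta).
\]
Equivalently, $\cl(\nu)\psi=\hc(\eta)\psi$. The symmetric involution $J$ anticommutes with $\cl(\nu)\cl(e)$ for every $e$ tangent to $\partial\Omega$. So the boundary condition is elliptic \cite[Section 7]{BB12}, and the operator is Fredholm from $H^1$ to $L^2$. Its index does not depend on $\Phi$, and is unchanged under deformations of $g$ and $\eta$ \cite[Section 20.1]{Hor85}. For the Euclidean metric, the Gauss map and $\Phi=0$, we get $d+d^*$ with the absolute boundary condition. Its index is the Euler characteristic of $\Omega$, which is $1$. Hence there is always a solution $\psi\neq0$.

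Let $(\tau_k)$ be an orthonormal frame of $\partial\Omega$ and $\mathcal A=\sum\cl(\nu)\cl(\tau_k)\nabla_{\tau_k}$. Differentiating $J\psi=\psi$ gives
\[
-2\langle\mathcal A\psi,\psi\rangle=H|\psi|^2+\sum_k\langle\cl(\tau_k)\hc(d\eta(\tau_k))\psi,\psi\rangle\geq(H-\|d\eta\|)|\psi|^2 .
\]
Integration by parts gives
\begin{align*}
\int_\Omega|\mathcal D\psi|^2&=\int_\Omega|\nabla\psi|^2+\frac R4|\psi|^2-\int_{\partial\Omega}\langle\mathcal A\psi,\psi\rangle,\\
2\int_\Omega\langle\mathcal D\psi,\hc(\Phi)\psi\rangle&=\int_\Omega\sum_a\langle\cl(\nabla\Phi_a)\hc_a\psi,\psi\rangle+\int_{\partial\Omega}\langle\Phi,\eta\rangle|\psi|^2 .
\end{align*}
These computations are legitimate, since $\psi\in H^2$ by elliptic regularity. Expand $\int|\mathcal D\psi+\hc(\Phi)\psi|^2=0$ and use Kato's inequality. For $v=|\psi|$ we find
\[
\int_\Omega|\nabla v|^2+\Big(\frac R4+\sum_a(\Phi_a^2-|\nabla\Phi_a|)\Big)v^2+\int_{\partial\Omega}\Big(\frac{H-\|d\eta\|}2+\langle\Phi,\eta\rangle\Big)v^2\leq0 .
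\]

Take for $\Phi_a$ the truncation of $\varphi_a(z_a)$ at $\pm K$, and normalize the resulting function $v_K$ in $L^2$. For large $K$ it satisfies \eqref{eq:Dirac} with the extra term $\frac12K^2\int_Zv_K^2$ on the left, where $Z$ is the set on which some $\varphi_a(z_a)$ is infinite. By the trace inequality the $v_K$ are bounded in $H^1$, and $\int_Zv_K^2\to0$. A subsequence converges weakly in $H^1$, and strongly in $L^2(\Omega)$ and $L^2(\partial\Omega)$. Its limit is the required $v$.
\end{proof}

We shall use the potential $T_\mu(s)=\mu\tan(\mu s/\Lambda)$, extended by $\pm\infty$ for $\pm s\geq\pi\Lambda/(2\mu)$. It satisfies $T_\mu^2-\Lambda T_\mu'=-\mu^2$. The domains will be rounded boxes. Fix a smooth convex $F:\R\to[0,\infty)$ that vanishes exactly on $(-\infty,0]$ and has $F(1)=1$. For a product of compact intervals $Q=\prod I_a$ and $\rho>0$, put
\[
Q^\rho=\Big\{z:\ \sum_aF\big(\operatorname{dist}(z_a,I_a)/\rho\big)\leq1\Big\}.
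\]
The $a$-th component of its Gauss map is negative, zero or positive according as $z_a$ lies to the left of, in, or to the right of $I_a$.

\begin{proposition}\label{prop:Converse}
Let $g$ be a creased metric. Suppose that for every small $\e>0$ there is a smooth metric $g^\e$ on $M$, equal to $g$ for $|t|\geq\e$, such that
\[
C^{-1}g\leq g^\e\leq Cg,\qquad R(g^\e)\geq-C,\qquad H_i(g^\e)\geq-C\quad(i\geq1),
\]
with $C$ independent of $\e$. Then $H_0(g)\geq0$ and $\Theta_i(g)\leq\pi$ for all $i$.
\end{proposition}

\begin{proof}
\emph{The mean curvature condition.} If it fails, there are coordinates $y\in[-3,3]^n$ in the interior of $X$ on whose domain $H_0\leq-c$. Apply Lemma \ref{lem:Dirac} to $g^\e$ on $\Omega=([-2,2]^n\times[-\e,\e])^\e$, with $\eta$ the Gauss map; here $\Lambda$ is independent of $\e$. Use the potential $T_{\pi\Lambda/2}$ for each $y_a$ and the potential $0$ for $t$. We get $v\neq0$, supported in $\{|y|_\infty\leq1\}$, with
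\[
\int_\Omega|\nabla v|^2-Cv^2+\frac12\int_{\{t=\pm2\e\}}Hv^2\leq0 .
\]
On $\{t=\pm2\e\}$ we have $H=-H_{g_\pm,F_\pm}+O(\e)$, and the area element is $1+O(\e)$ times that of $X$. For almost every $y$, each of $v^2(y,\pm2\e)$ differs from $\frac1{4\e}\int v^2dt$ by at most $2\int|v\,\partial_tv|\,dt$. So the boundary term is at least $\frac c\e\int_\Omega v^2-C\int_\Omega|v||\nabla v|$. This is a contradiction for small $\e$.

\emph{The angle condition.} If it fails, then $\Theta=\theta_i^-+\theta_i^+>\pi$ at an interior point $p$ of some $X_i$. Take coordinates $(x,y,t)$ centered at $p$, with $x=x_i$ and $y\in\R^{n-1}$, and dilate both coordinates and lengths by $1/\e$. On any fixed compact subset of $\{x\geq0\}$ the rescaled metrics have $R\geq-o(1)$, and $H\geq-o(1)$ on $\{x=0\}$. They converge smoothly on $\{\pm t\geq1\}$ to the constant metrics $g_\pm(p)$. For small $\e$ they are equivalent to the Euclidean metric with a constant independent of the compact set; choose $\Lambda\geq1$ accordingly.

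For a large $L$ to be fixed, let $\Omega=([1,L+2]\times[-L-2,L+2]^{n-1}\times[-2,2])^1$. Where $x,|y|_\infty\leq L+2$, its boundary agrees with $\Gamma\times\R^{n-1}$, for a convex curve $\Gamma$ in the $(x,t)$-plane that does not depend on $L$. This curve consists of the half-lines $\{x\geq1,\ t=\pm3\}$, the segment $\{x=0,\ |t|\leq2\}$, and two arcs $\Gamma_\pm\subset\{x\leq1,\ \pm t\geq2\}$.

In the metric $g_\pm(p)$, the normal of $\Gamma_\pm\times\R^{n-1}$ turns monotonically through the angle $\theta_i^\pm$. Let $\omega:\Gamma\to[0,\Theta]$ be the accumulated turning angle, starting from $t=3$. It is constant on the straight pieces. On the arcs, the mean curvature in the limit metrics is $|d\omega|$.

On $\Gamma\times\R^{n-1}$ the Euclidean Gauss map is $\cos\omega_0\,e_t-\sin\omega_0\,e_x$, with $\omega_0\in[0,\pi]$. Define $\eta$ by replacing $\omega_0$ with
\[
\zeta(y)\,\pi\omega/\Theta+(1-\zeta(y))\,\omega_0,
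\]
where the cutoff $\zeta$ equals $1$ for $|y|_\infty\leq L$ and $0$ for $|y|_\infty\geq L+1$. This changes nothing for $x\geq1$, and on the rest of $\partial\Omega$ we let $\eta$ be the Gauss map. Where $x,|y|_\infty\leq L$ we then have
\[
\tfrac12(H-\|d\eta\|)\geq\kappa-o(1),\qquad\kappa=\tfrac12(1-\pi/\Theta)|d\omega| .
\]

The function $\kappa\geq0$ is supported on the arcs and is not identically zero. Apply the Poincar\'e and trace inequalities on the planar region bounded by $\Gamma$ and $\{x=1\}$, and integrate in $y$. This gives $\mu_0\in(0,1]$, independent of $L$ and $\e$, such that
\begin{equation}\label{eq:Poincare}
2\mu_0\int_{\partial\Omega\cap\{x\leq1\}}v^2\leq\frac12\int_\Omega|\nabla v|^2+\int_{\partial\Omega}\kappa v^2
\end{equation}
for all $v\in H^1(\Omega)$ supported in $\{|y|_\infty\leq L\}$.

For the coordinate $x$ use $\varphi(x)=\mu_0/(1-\mu_0x/(2\Lambda))$, extended by $+\infty$ for $x\geq2\Lambda/\mu_0$. Then $\varphi^2-\Lambda\varphi'=\varphi^2/2\geq\mu_0^2/2$ and $\varphi\,\eta_x\geq-2\mu_0\mathbf 1_{\{x\leq1\}}$. For each $y_a$ use $T_\mu$ with $(n-1)\mu^2=\mu_0^2/4$, and for $t$ use $0$. Fix $L$ larger than $2\Lambda/\mu_0$ and $\pi\Lambda/(2\mu)$. Lemma \ref{lem:Dirac} and \eqref{eq:Poincare} give $v\neq0$ with
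\[
\int_\Omega\frac12|\nabla v|^2+\Big(\frac{\mu_0^2}4-o(1)\Big)v^2\leq o(1)\int_{\partial\Omega}v^2 .
\]
As $\Omega$ is now fixed, this contradicts the trace inequality for small $\e$.
\end{proof}

\section{The main theorem and its proof}\label{sec:Main}

\begin{theorem}\label{thm:Main}
Let $(M_-,g_-)$ and $(M_+,g_+)$ be compact Riemannian manifolds with corners, of dimension $n+1\geq3$. Let $M$ be obtained by attaching them along isometric faces $F_\pm\cong X$, with the notation of Section \ref{sec:Setup}. Suppose that near $X$ the metrics $g_\pm$ satisfy
\begin{equation}\label{eq:Bounds}
R>\sigma,\qquad H_i\geq\beta_i\ \text{ on }Y_i,\qquad\angle_{ij}\leq\alpha_{ij}\ \text{ on }Y_i\cap Y_j\qquad(1\leq i,j\leq m,\ i\neq j),
\end{equation}
where $\sigma$ is continuous and $\beta_i$, $\alpha_{ij}$ are smooth. Then the following are equivalent.
\begin{enumerate}[(a)]
\item $H_{g_-,F_-}+H_{g_+,F_+}\geq0$ on $X$, and $\theta_i^-+\theta_i^+\leq\pi$ on every face $X_i$ of $X$.
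\item There is $\Lambda\geq1$ such that, for every sufficiently small neighborhood $U$ of $X$, there is a smooth metric $g$ on $M$ that equals $g_\pm$ outside $U$, satisfies \eqref{eq:Bounds} in $U$, and has $\Lambda^{-1}g_\pm\leq g\leq\Lambda g_\pm$ on $M_\pm$.
\end{enumerate}
If they hold, one can also require $H_i(g)\equiv\beta_i$ for all $i$ such that $H_i(g_\pm)\equiv\beta_i$, and $\angle_{ij}(g)\equiv\alpha_{ij}$ for all pairs such that $\angle_{ij}(g_\pm)\equiv\alpha_{ij}$.
\end{theorem}

\begin{remark}
The choice $\alpha_{ij}=\pi$ imposes no constraint on an edge. The bound on the scalar curvature is strict, as in \cite{CL23}. If only $R\geq\sigma$ is assumed, the theorem gives $R>\sigma-\e$ for any $\e>0$; we do not address whether this loss can be avoided.
\end{remark}

\begin{proof}
Proposition \ref{prop:Converse} shows that (b) implies (a). Assume (a). After shrinking the collar, \eqref{eq:Bounds} holds on all of $X\times[-1,1]$. Let $\mathcal E$ be the set of pairs with $\angle_{ij}(g_\pm)\equiv\alpha_{ij}$. Choose a small $\delta$ with $\{|t|\leq2\delta\}\subset U$. We modify the creased metric $g=(g_-,g_+)$ a bounded number of times, without renaming it. It stays controlled throughout, which gives the constant $\Lambda$.

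\textbf{Step 1:} \emph{making the metric continuous.} By Lemma \ref{lem:Strict}, a conformal change, as small in $C^2$ as we wish, makes $g$ $\delta$-strict and keeps \eqref{eq:Bounds}. Apply Propositions \ref{prop:Path} and \ref{prop:Codim3}. Near $S$ we now have $g=e^{2\phi}g_1$, with $g_1$ smooth and $\phi$ continuous. Thus $\Theta_i=\pi$ near $S$. For the pairs in $\mathcal E$ we have $\angle_{ij}=\alpha_{ij}$ near $S$ and for $|t|\geq\delta/2$. So Proposition \ref{prop:Codim2} lets us raise each $\theta_i^+$ to $\pi-\theta_i^-$, and each $\angle_{ij}$ in $\mathcal E$ to $\alpha_{ij}$.

Extend the normals $N^\pm$ of the new metric independently of $t$, and put
\[
W=\zeta(t)\,\frac{N^+-N^-}{dt(N^-)},
\]
where $\zeta\in[0,1]$ equals $1$ near $0$ and is supported in $\{|t|<\delta\}$. By the equality case of \eqref{eq:ThetaN}, $W$ is tangent to $Y_1,\dots,Y_m$. It vanishes near every edge $Y_i\cap Y_j$ with $i,j\geq1$, because $g$ is continuous near $X_i\cap X_j\subset S$.

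Let $\Psi$ move each point $(p,t)\in M_+$ along the flow of $W$ for the time $\chi_\e(t)$. Then $\Psi=\id+O(\e)$ and $d\Psi=\id+\chi_\e'\,W\otimes dt+O(\e)$. The number $1+\chi'_\e\,dt(W)$ lies between $1$ and $dt(N^+)/dt(N^-)\geq c$. So for small $\e$ the map $\Psi$ is a local diffeomorphism of $M_+$ that preserves the walls, and fixes $X$ and a neighborhood of the edges pointwise.

Replace $g_+$ by $\Psi^*g_+$. The curvatures are merely composed with $\Psi$, so $g$ is still controlled and $\delta$-strict, and the $\angle_{ij}$ do not change. Along $X$ we have $d\Psi(N^-)=N^+$. Hence $g_-$ and $g_+$ now agree along $X$ as tensors on $TM$.

\textbf{Step 2:} \emph{making the metric smooth.} This is a variant of Miao's mollification \cite{Mia02}. Extend $g_\pm$ smoothly a little across $X$, so that near $S\cap X$ both extensions are conformal to $g_1$. Near $X$ we have $g=\bar g+|t|k$, with the smooth tensors $\bar g=(g_++g_-)/2$ and $k=(g_+-g_-)/(2t)$. By Lemma \ref{lem:Formulae}(2), $-|dt|\tr_{TX}k=H_0>0$.

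Fix a smooth $\omega:\R\to\R$ with $\omega(s)=|s|$ for $|s|\geq1$ and $\omega''>0$ on $(-1,1)$. For $|t|\leq\e$ replace $g$ by
\[
g'=\bar g+\e\,\omega(t/\e)\,k .
\]
The result is a smooth controlled metric. Near $S\cap X$ it is conformal to $g_1$, so for small $\e$ no dihedral angle changes. By Lemma \ref{lem:Formulae}, at a point $(p,t)$ with $|t|\leq\e$,
\begin{align*}
H_i(g')&=\tfrac{1-\omega'}2H_i(g_-)(p,0)+\tfrac{1+\omega'}2H_i(g_+)(p,0)+o(1),\\
R(g')&=\e^{-1}\omega''\big(|dt|H_0(p)+o(1)\big)+\mathcal Q(p,\omega')+o(1).
\end{align*}
Here $\omega',\omega''$ are evaluated at $t/\e$, and $\mathcal Q$ is a continuous function, independent of $\e$, with $\mathcal Q(p,\pm1)=R(g_\pm)(p,0)$.

Since $|\omega'|\leq1$, the first line gives $H_i(g')>\beta_i$ for small $\e$. For the second, choose $s_0<1$ such that $\mathcal Q(p,\omega'(s))>\sigma(p,0)$ for all $p$ whenever $s_0\leq|s|\leq1$. In that range the first term is non-negative. For $|t/\e|\leq s_0$ it tends uniformly to $+\infty$. So $R(g')>\sigma$ for small $\e$, and (b) holds with the required equalities of angles.

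Finally, let $l$ be such that the original metrics have $H_l\equiv\beta_l$. The function $\psi=H_l(g')-\beta_l$ is smooth, non-negative, and vanishes for $|t|\geq2\delta$. Applying Proposition \ref{prop:Mean} to each such face in turn completes the proof.
\end{proof}

\begin{remark}
(The threshold $\pi$ is sharp even without a distortion bound.) Let $\theta^\pm\in(0,\pi)$ be any numbers with $\theta^-+\theta^+>\pi$. In a spherical lune of half-angle $\omega<\pi/2$, the perpendicular to the bisector at distance $s$ from a vertex cuts off a triangle with base angles $\arccos(\cos s\sin\omega)$. So, for $\omega$ close to $\pi/2$, two such perpendiculars bound an isosceles trapezoid with base angles $\theta^-$ and $\theta^+$. Attach two copies along both legs, reversing each leg, and multiply by a flat torus $T^{n-1}$. The pieces have $R=2$ and totally geodesic faces, and the contact angles at each corner are $\theta^-$ and $\theta^+$. But $M=T^n\times[0,1]$ has no metric with positive scalar curvature and mean-convex boundary, because its double is a torus \cite{GL80a}.
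\end{remark}

\begin{remark}
(The distortion bound is needed for the converse.) Let $M_\pm$ be complements of small balls of equal radius in the unit sphere, so that \eqref{eq:H} fails. The connected sum construction \cite{GL80b} joins them by a neck of positive scalar curvature, and a diffeomorphism moves the neck into any given neighborhood of $X$.
\end{remark}

\section{Two consequences}\label{sec:Appl}

Taking $\sigma=0$ and $\beta_i=0$, we obtain \cite[Theorem 5.1]{CL23} without the assumptions (i), (ii) and (iii) listed in the introduction.

\begin{corollary}\label{cor:Cyl}
Let $(M_\pm,g_\pm)$ have positive scalar curvature, and let $F_\pm$ be isometric faces satisfying \eqref{eq:H} and \eqref{eq:Theta}. Assume that the adjacent faces are mean-convex (respectively, minimal). Then $M$ has a smooth metric of positive scalar curvature, equal to $g_\pm$ outside any given neighborhood of the interface, in which the faces meeting the interface are mean-convex (respectively, minimal).
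\end{corollary}

In \cite[Corollary 6.3]{CL23} a concordance whose ends are free boundary minimal hypersurfaces is made a product near the ends. Inequalities suffice for this.

\begin{corollary}
Let $X$ be a compact manifold with boundary, and let $h_0,h_1$ be metrics on $X$ with positive scalar curvature and minimal (respectively, mean-convex) boundary. Suppose that a metric of positive scalar curvature on $X\times[0,1]$ induces $h_0,h_1$ on the ends and makes $\partial X\times[0,1]$ minimal (respectively, mean-convex). Suppose also that the ends are mean-convex and meet $\partial X\times[0,1]$ at angles at most $\pi/2$. Then there is a metric with the same properties that is a Riemannian product near both ends.
\end{corollary}

\begin{proof}
Attach the cylinders $(X\times[0,1],h_k+dt^2)$, $k=0,1$, to the two ends. Conditions \eqref{eq:H} and \eqref{eq:Theta} hold at both interfaces, so Corollary \ref{cor:Cyl} applies. Then reparametrize the interval.
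\end{proof}

\appendix

\section{Constructing a barrier function}\label{app:Barrier}

For $I\subset\{0,\dots,m\}$ let $Y_I=\bigcap_{i\in I}Y_i$. Fix $k\in\{1,3\}$, and let $\mathcal I$ be the family of all $I$ with $|I|\geq k$ and $Y_I\neq\emptyset$. We assume $\mathcal I\neq\emptyset$. For $\e\in(0,1)$ put
\begin{equation}\label{eq:r}
r_I=\Big(\e^2+\sum_{i\in I}x_i^2\Big)^{1/2},\qquad r=\Big(\sum_{I\in\mathcal I}r_I^{-2}\Big)^{-1/2}.
\end{equation}
The function $r$ is smooth and comparable to $\min_{I\in\mathcal I}r_I$. It satisfies $c\e\leq r\leq C$ and $|\partial^jr|\leq Cr^{1-j}$ for $j=1,2$. Also $r\leq\e$ on $Y_I$ for every $I\in\mathcal I$.

\begin{lemma}\label{lem:Barrier}
Let $g$ be a controlled creased metric with $|\partial^jg|\leq c_0r^{-j}+D_0$ for $j=1,2$, where $c_0>0$ is sufficiently small. Then there is a creased function $u$ such that
\begin{enumerate}[(1)]
\item $cr^{-1/2}\leq u\leq Cr^{-1/2}$ and $|\partial u|\leq Dr^{-3/2}$;
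\item $B_ju\geq cr^{-3/2}-D$ on $Y_j$, for $0\leq j\leq m$;
\item if $k=3$, then $-\Delta u\geq cr^{-5/2}-D$ on $M_\pm$.
\end{enumerate}
The constants $c_0,c,C$ depend on $g$ only through its comparison constant with $g_*$, and $D$ depends in addition on $D_0$. None of them depends on $\e$.
\end{lemma}

\begin{proof}
We build one function for each stratum, and add them with weights that increase with the codimension.

For $I\in\mathcal I$ fix a smooth cutoff $\zeta_I\in[0,1]$, equal to $1$ near $Y_I$ and supported where the $dx_i$, $i\in I$, are linearly independent. There let $G=(\langle dx_i,dx_j\rangle_g)_{i,j\in I}$, and let $q$ be the inner product on $\R^I$ with matrix $G^{-1}$. Write $x=(x_i)_{i\in I}$, and let $v\in\R^I$ have $v_i=1$ for $i\neq0$ and $v_0=0$. Put
\[
\rho=(\e^2+q(x,x))^{1/2},\qquad\ell=q(v,x)+\kappa x_0,\qquad u_I=\rho^{-1/2}-\kappa'\ell\rho^{-3/2},
\]
where terms involving the index $0$ are omitted if $0\notin I$.

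For a moment regard $G$ as constant, so that $u_I$ is a function on the Euclidean space $(\R^I,q)$. Then $dx_j(\nabla\rho)=x_j/\rho$. Also $dx_j(\nabla\ell)=v_j+\kappa G_{0j}\geq c$ for all $j\in I$, once $\kappa>0$ is fixed small. If $|I|\geq3$, then
\[
-\Delta\rho^{-1/2}=\Big(\frac{|I|}2-\frac54\,\frac{q(x,x)}{\rho^2}\Big)\rho^{-5/2}\geq\frac14\rho^{-5/2}.
\]
Both terms of $u_I$ are homogeneous of degree $-1/2$ in $(\e,x)$. So for a small fixed $\kappa'>0$ we get, in this model,
\begin{equation}\label{eq:Model}
\begin{gathered}
u_I\geq cr_I^{-1/2},\qquad-dx_j(\nabla u_I)\geq cr_I^{-3/2}\ \text{ on }\{x_j=0\},\ j\in I,\\
-\Delta u_I\geq cr_I^{-5/2}\ \text{ if }|I|\geq3 .
\end{gathered}
\end{equation}
Derivatives of $u_I$ of order $a\leq2$ in $x$ are bounded by $Cr_I^{-1/2-a}$, also after up to two differentiations in $G$.

Next we arrange continuity across $X$. If $0\in I$, then on $X$ the block $(q_{ij})_{i,j\neq0}$ is the inverse of the Schur complement $G_{ij}-G_{i0}G_{j0}/G_{00}=\langle dx_i,dx_j\rangle_h$. This is the same on both sides, so $u_I$ is continuous, and we put $e_I=0$. If $0\notin I$, we put $e_I=(r_I/r_{I\cup\{0\}})^3u_I$, so that $u_I-e_I$ vanishes on $X$. Derivatives of $e_I$ of order $a\leq2$ in $(x_0,x)$ are bounded by
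\[
Cr_I^{5/2-a}\,r_{I\cup\{0\}}^{-3}\leq Cr_{I\cup\{0\}}^{-1/2-a},
\]
again also after differentiation in $G$. For a large constant $K$ define the creased function
\[
u=1+\sum_{I\in\mathcal I}K^{|I|}\zeta_I(u_I-e_I)\geq1 .
\]

Call a term in $\Delta u$ or $B_ju$ \emph{secondary} if it contains a derivative of $g$, a derivative of some $\zeta_I$, or a second derivative of some $x_i$. We first leave these terms out, so that \eqref{eq:Model} applies. Where $\zeta_I\neq1$ we have $r_I\geq c$, so the cutoffs only cost additive constants.

In $-\Delta u$, for $k=3$, the set $I$ contributes $cK^{|I|}r_I^{-5/2}$ through $u_I$. If $0\notin I$, it loses at most $CK^{|I|}r_{I\cup\{0\}}^{-5/2}$ through $e_I$. For large $K$ this loss is absorbed by the contribution of $I\cup\{0\}\in\mathcal I$, and the total is at least $cr^{-5/2}-C$. For either value of $k$, the same argument gives $u\geq cr^{-1/2}-C$. Together with $u\geq1$ and the derivative bounds above, this proves (1).

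In $B_ju$, a set $I\ni j$ contributes $cK^{|I|}r_I^{-3/2}$, and the loss due to $e_I$ is absorbed as before. A set $I\not\ni j$ loses at most $CK^{|I|}r_I^{-3/2}$, and $r_I=r_{I\cup\{j\}}$ on $Y_j$. If $I\cup\{j\}\in\mathcal I$, this loss is absorbed by the contribution of that set. Otherwise $r_{I\cup\{j\}}\geq c$ and the loss is bounded. The same dichotomy shows that $\sum_{I\ni j}r_I^{-3/2}\geq cr^{-3/2}-C$ on $Y_j$. So the total is at least $cr^{-3/2}-C$.

With $K$ now fixed, the secondary terms are bounded by $Cc_0r^{-5/2}+Dr^{-3/2}$ in $\Delta u$, and by $Cc_0r^{-3/2}+Dr^{-1/2}$ in $B_ju$. For small $c_0$, Young's inequality gives (2) and (3).
\end{proof}

\end{document}
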